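\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\bi}{\mathbf i}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Schurian-infinite blocks of type $B$ Hecke algebras\\ via deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ariki, Lyle, Speyer and Wang proved that in quantum characteristic $e\ge4$ the
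blocks of integral type $B$ Hecke algebras are Schurian-infinite, apart from some
families of defect at most $4$. We give a short proof. It deforms the Hecke algebra
and finds infinitely many stable modules for the deformation, so no decomposition
number in positive characteristic is needed. Non-core blocks of defect $2$ are
treated all at once by means of an arrangement of lines in the plane.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p\ge0$. A
finite-dimensional module over an $\F$-algebra is \emph{Schurian} when its only
endomorphisms are the scalars. The algebra is \emph{Schurian-infinite} when it has
infinitely many such modules up to isomorphism, and \emph{Schurian-finite}
otherwise. Demonet, Iyama and Jasso \cite{DIJ} identified the latter property with
$\tau$-tilting finiteness.

For type $A$ Hecke algebras of quantum characteristic $e\ge3$, Ariki, Lyle and
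Speyer \cite{ALS} showed that the Schurian-infinite blocks are those of defect at
least $2$. Together with Wang \cite{ALSW}, they went on to the type $B$ algebras
$\HH_n(q,Q_1,Q_2)$ with $q\ne1$. The difficult case is the \emph{integral} one,
where $Q_2=q^sQ_1$ for some $s\in\Z/e\Z$. Our purpose is to give a simpler proof of
their main theorem \cite[Theorem~1.4]{ALSW}, which is the following.

\begin{thm}\label{thm:main}
Let $4\le e\le\infty$, and let $B$ be a block of an integral type $B$ Hecke algebra,
with core block $C$ and $\df(B)\ge2$. Whatever the characteristic of $\F$, the block
$B$ is Schurian-infinite unless
\begin{itemize}
\item[(a)] $\df(B)=3$ and $\df(C)=1$; or
\item[(b)] $s=0$, $\df(B)=4$ and $\df(C)=2$; or
\item[(c)] $s=0$ and $\df(B)=2$.
\end{itemize}
\end{thm}

Exception (c) is missing from the statement printed in \cite{ALSW}, but it has to be
there. The blocks in (c) are Schurian-finite, as the computations in
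\cite[\S\S6.2--6.3]{ALSW} show; see Section~\ref{sec:s0}. So Theorem~\ref{thm:main}
covers every block for which the printed statement is true.

Since $\df(B)-\df(C)$ is even and non-negative, Theorem~\ref{thm:main} follows at
once from the next result. Its three parts are proved as Theorems~\ref{thm:core},
\ref{thm:hooks} and~\ref{thm:two}.

\begin{thm}\label{thm:cases}
Let $e\ge3$, and let $B$ be a block of an integral type $B$ Hecke algebra, with core
block $C$. Then $B$ is Schurian-infinite in each of the following cases.
\begin{itemize}
\item[(i)] $\df(C)\ge3$, or $\df(C)=2$ and $s\ne0$.
\item[(ii)] $\df(B)-\df(C)\ge4$.
\item[(iii)] $e\ge4$, $s\ne0$, $\df(B)=2$ and $\df(C)=0$.
\end{itemize}
\end{thm}

When $e=3$, core blocks have defect at most $1$. Part (ii) therefore also recovers
the assertion of \cite[Theorem~1.2]{ALSW} about defect at least $4$, with no separate
treatment of $p=2$. We do not revisit the results there on defects $2$ and $3$ for
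$e=3$.

The proof in \cite{ALSW}, which is the only earlier one we know, finds in each block
a submatrix of the graded decomposition matrix that has a prescribed form and does
not depend on $p$. This takes a classification of Scopes classes, a theorem on
Kleshchev bipartitions derived from Demazure crystals, diagonal cuts, the submatrices
found case by case in \cite{ALS}, and nineteen cases checked against Fayers's table of
decomposition numbers \cite{Fay06a}. None of these is used here.

Instead we observe that a block is Schurian-infinite as soon as some deformation of
it has infinitely many $\theta$-stable modules, where $\theta$ is a linear function of
residue characters. The deformation may have different parameters and more simple
modules. For (i) we make $q$ generic, and for (ii) we make $Q_2/Q_1$ generic. For
(iii) we only pass to characteristic $0$, where the bounded regions of a line
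arrangement give simple modules and adjacent regions give extensions. Like
\cite{ALSW}, we rely on Brundan and Kleshchev's theorem on graded decomposition
numbers in characteristic $0$, though not for (ii).

Several ideas are borrowed. The use of zigzag subquivers of types $A^{(1)}_3$ and
$D^{(1)}_4$, detected by decomposition numbers equal to $v$, comes from \cite{ALS}.
The four sign sequences in Section~\ref{sec:core} are those of \cite[\S5.1]{ALSW}.
Lifting rigid complexes over a complete local ring goes back to Rickard \cite{Ric};
see \cite{Eis,Gne} for silting complexes. The decomposition numbers in
Section~\ref{sec:two} were first found by Fayers \cite{Fay06a}, and our derivation is a
form of the induction by runner swaps used there and in \cite{Sco}. Our description
of them by regions is in the spirit of \cite{BLPW,CMT}.

Section~\ref{sec:hecke} collects the results we quote about Hecke algebras, and
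Section~\ref{sec:deform} establishes the deformation criterion. We prove
Theorem~\ref{thm:cases} in Section~\ref{sec:SI}. Section~\ref{sec:s0}, which is not
needed for that proof, explains exception (c).

\section{The Hecke algebra of type $B$}\label{sec:hecke}

\subsection{Blocks and bipartitions}

The algebra $\HH_n(q,Q_1,Q_2)$ is generated by $T_0,\dots,T_{n-1}$, subject to the
type $B$ braid relations, $(T_0-Q_1)(T_0-Q_2)=0$ and $(T_i-q)(T_i+1)=0$ for $i\ge1$.
Over any commutative ring, with invertible parameters, it is free of finite rank
\cite{AK}. Each bipartition $\la$ of $n$ has a Specht module $S^\la$, with a basis
indexed by standard tableaux. The Jucys--Murphy elements $L_1,\dots,L_n$ act
triangularly on this basis, and the diagonal entry of $L_m$ is $Q_kq^{c-r}$ when $m$
lies in row $r$ and column $c$ of component $k$ \cite{JM}. Over a field, the Specht
modules in a block span its Grothendieck group.

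In the integral case we rescale so that $Q_k=q^{a_k}$ with $a_k\in\Z$. Then $e$ is
the multiplicative order of $q\neq1$, and $s\equiv a_2-a_1$. The node $(r,c,k)$ has
\emph{content} $c-r+a_k$, and its \emph{residue} is its content modulo $e$. For
$\bi\in(\Z/e\Z)^n$, let $e(\bi)$ be the idempotent projecting onto the generalised
eigenspace on which each $L_m$ has eigenvalue $q^{i_m}$. Thus
\begin{equation}\label{eq:char}
\dim e(\bi)S^\la=\#\{\text{standard $\la$-tableaux with residue sequence }\bi\}.
\end{equation}

Two Specht modules lie in the same block exactly when their bipartitions have the
same multiset of residues \cite{LyM}. We write $\la\in B$ if $S^\la$ lies in $B$. Record
the residues as a sum $\beta$ of simple roots of $\widehat{\mathfrak{sl}}_e$, and put
$\La=\La_{a_1}+\La_{a_2}$. Then $B$ is the cyclotomic quiver Hecke algebra
$R^\La(\beta)$ \cite{BKa}, and $\df(B)=(\La|\beta)-\frac12(\beta|\beta)$. Let $\delta$
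be the null root, and let $h\ge0$ be maximal such that $\beta-h\delta$ labels a block.
That block is the \emph{core block} $C$ of $B$, and $\df(B)=\df(C)+2h$.

A block with $e=\infty$ is its own core block. By \cite{BKa} it is isomorphic to the
core block with the same $a_1,a_2,\beta$ for any sufficiently large finite $e$ not
divisible by $p$. So \emph{we may assume that $e$ is finite} in
Theorem~\ref{thm:cases}.

We identify $\la$ with its pair of $\beta$-sets $(X_1,X_2)$, where
$X_k=\{\la^{(k)}_j-j+a_k\mid j\ge1\}$. Replacing $x\in X_k$ by a larger integer
$y\notin X_k$ adds nodes of contents $x+1,\dots,y$. The contents of $\la$ therefore
depend only on the multiset union $X_1+X_2$. Call a $\beta$-set $Z$ \emph{flush} if
$Z-e\subset Z$, that is, if it is the $\beta$-set of an $e$-core.

\begin{prop}[{\cite[Theorem~3.1]{Fay07}, \cite[\S\S3--4]{Fay06b}}]\label{prop:fayers}
Defects are non-negative, and a block of defect $0$ contains just one bipartition.
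If $Z$ is flush and $I_-,I_+$ are disjoint subsets of $(Z+e)\setminus Z$, then
$(Z\cup I_-,Z\cup I_+)$ lies in a core block of defect $\min\{|I_-|,|I_+|\}$. Every
core block contains such a bipartition, once suitable multiples of $e$ are added to
$a_1$ and $a_2$.
\end{prop}

Given $B$, we fix such a bipartition in $C$, and put $I=I_-\cup I_+$ and
$n_\pm=|I_\pm|$. Exchanging $Q_1$ and $Q_2$ does not change the algebra, so we assume
$n_-\le n_+$. Then
\begin{equation}\label{eq:np}
\df(C)=n_-,\qquad s\equiv n_+-n_-\pmod e.
\end{equation}

\subsection{Decomposition numbers in characteristic $0$}

The Fock space is the $\Q(v)$-vector space with basis the bipartitions. It is an
integrable $U_v(\widehat{\mathfrak{sl}}_e)$-module in which
$f_i\la=\sum_Av^{d_A(\la)}(\la\cup A)$. The sum is over the addable $i$-nodes $A$, and
$d_A(\la)$ is the number of addable $i$-nodes below $A$ minus the number of removable
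$i$-nodes below $A$. Here the second component lies below the first.

Let $V$ be the submodule spanned by the vectors $f_{i_n}\cdots f_{i_1}\varnothing$.
It has a bar involution, which fixes these vectors and sends $v$ to $v^{-1}$. We call a
vector \emph{invariant} if it lies in $V$ and is fixed by this involution.

\begin{thm}[\cite{BKb}]\label{thm:BK}
In characteristic $0$, let $d_{\la\mu}(v)=[S^\la:D^\mu]_v$ be the graded decomposition
numbers, where $\mu$ runs over the Kleshchev bipartitions. The vectors
$G(\mu)=\sum_\la d_{\la\mu}(v)\la$ are invariant and form a basis of $V$. The matrix
$(d_{\la\mu}(v))$ is unitriangular, with off-diagonal entries in $v\Z_{\ge0}[v]$.
\end{thm}

For a finite-dimensional algebra $A$, let $\Gamma(A)$ be the graph whose vertices
are the simple modules, with distinct $D,D'$ joined when $\Ext^1(D,D')$ and
$\Ext^1(D',D)$ are both non-zero. The following consequences of Theorem~\ref{thm:BK}
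are well known.

\begin{lem}\label{lem:edge}
Suppose that the characteristic is $0$.
\begin{itemize}
\item[(i)] If $G$ is invariant, has coefficients in $\Z[v]$, and is congruent to a
bipartition $\mu$ modulo $v$, then $\mu$ is Kleshchev and $G=G(\mu)$.
\item[(ii)] If $\la,\mu$ are Kleshchev and $d_{\la\mu}(v)=v$, then $D^\la$ and $D^\mu$
are joined in $\Gamma(\HH_n)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The coefficients of $G$ in the basis $G(\nu)$ lie in $\Z[v]$ by unitriangularity.
They are bar-invariant, hence constant. Now reduce modulo $v$.

(ii) The graded Cartan numbers are $\sum_\nu d_{\nu\la}(v)d_{\nu\mu}(v)$
\cite[Theorem~2.17]{HM}, and they lie in $\delta_{\la\mu}+v\Z_{\ge0}[v]$. So the basic
algebra is non-negatively graded and its radical is the part of positive degree. A
non-zero element of degree $1$ therefore gives an arrow of the Gabriel quiver. If
$d_{\la\mu}(v)=v$, there are such elements in both directions.
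\end{proof}

Let $Z$ be a $\beta$-set and $I$ a set of $n_-+n_+$ integers disjoint from $Z$, where
$n_-\le n_+$. Write $\mathcal W(Z,I)$ for the set of bipartitions
$(Z\cup J,Z\cup(I\setminus J))$ with $J\subset I$ and $|J|=n_-$. We encode each as a
word, reading $I$ in increasing order and writing $-$ for elements of $J$ and $+$ for
the rest. Letters are \emph{paired} by treating $-$ as an opening bracket and $+$ as a
closing bracket.

\begin{thm}[{\cite[Theorem~3]{LeM}; see also \cite{Lyl}}]\label{thm:LM}
If $e=\infty$, then $\mathcal W(Z,I)$ is the set of bipartitions in a block. A word
$w$ is Kleshchev exactly when every $-$ is paired. In that case
$G(w)=\sum_Pv^{|P|}w^P$, where $P$ runs over the sets of pairs of $w$, and $w^P$ is
obtained by exchanging the two letters of each pair in $P$.
\end{thm}

\subsection{Characters}

Let $e$ be finite and fix $N\ge en$. For $\mathbf m\in\Z_{\ge0}^N$, let
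$\bi(\mathbf m)$ be the residue sequence $(N^{m_N},\dots,2^{m_2},1^{m_1})$ modulo $e$,
where exponents denote repetition. For an $\HH_n$-module $M$, put
\[
\chi(M)=\sum_{m_1+\dots+m_N=n}\dim e(\bi(\mathbf m))M\;
\frac{t_1^{m_1}\cdots t_N^{m_N}}{m_1!\cdots m_N!}.
\]
We use the same definition for type $A$ Hecke algebras, with residues shifted by
$a_1$ or $a_2$. A standard tableau of a bipartition amounts to a standard tableau of
each component together with a choice of the entries going to the first. So
\eqref{eq:char} gives
\begin{equation}\label{eq:product}
\chi(S^{\la})=\chi(S^{\la^{(1)}})\,\chi(S^{\la^{(2)}}).
\end{equation}
Order monomials lexicographically, with $t_1>t_2>\cdots$. The next lemma is the usual
proof that irreducible characters are linearly independent.

\begin{lem}\label{lem:lead}
For a Hecke algebra of type $A$, or an integral one of type $B$, a simple module $D$
is determined by the leading monomial of $\chi(D)$.
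\end{lem}

\begin{proof}
Let $m$ be maximal such that the $m$-fold $i$-restriction of $D$ is non-zero. All
composition factors of that restriction are isomorphic to one simple module, which
together with $i$ and $m$ determines $D$ (\cite{GV}; see also \cite[\S3.2]{KL}). Apply
this with $i=1,2,\dots,N$ in turn. Any $e$ consecutive steps lower the rank until it is
$0$. The successive values of $m$ thus determine $D$, and they are the exponents of
the leading monomial.
\end{proof}

\section{Using deformations to prove a block is Schurian-infinite}\label{sec:deform}

Let $\OO$ be the ring of Witt vectors of $\F$ if $p>0$, and $\F[[t]]$ if $p=0$. This is
a complete discrete valuation ring of characteristic $0$ with residue field $\F$. Let
$\LL$ be an algebraic closure of its field of fractions.

Given a linear form $\theta$ on the Grothendieck group of an algebra, a module $M\ne0$
is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(M')<0$ for all submodules
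$0\ne M'\ne M$. A map $f\colon P_1\to P_0$ of finitely generated projective modules is
\emph{presilting} if
\begin{equation}\label{eq:presilting}
\End(P_0)\oplus\End(P_1)\longrightarrow\Hom(P_1,P_0),\qquad(a,b)\longmapsto af+fb
\end{equation}
is surjective. Such maps correspond to $\tau$-rigid pairs \cite[\S3]{AIR}. We need two
general facts about finite-dimensional algebras over an algebraically closed field.
\begin{itemize}
\item[(T1)] For a Schurian-finite algebra the $g$-vector fan is complete (\cite{DIJ};
see also \cite[Theorem~4.7]{Asa}). Thus every rational combination of classes of
projective modules has a positive multiple of the form $[P_0]-[P_1]$, with a
presilting map $P_1\to P_0$.
\item[(T2)] If $P_1\to P_0$ is presilting and
$\theta=\dim\Hom(P_0,-)-\dim\Hom(P_1,-)$, then there are only finitely many
$\theta$-stable modules up to isomorphism (\cite[Theorem~1.1]{BST}; see also
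\cite{Yur}).
\end{itemize}

\begin{lem}\label{lem:deform}
Let $A$ be an $\OO$-algebra that is free of finite rank. Let
$\theta(M)=\sum_jc_j\dim\varepsilon_jM$, for some idempotents $\varepsilon_j\in A$ and
$c_j\in\Q$. If $A_\LL$ has infinitely many $\theta$-stable modules, then $A_\F$ is
Schurian-infinite.
\end{lem}

\begin{proof}
Suppose that $A_\F$ is Schurian-finite. After rescaling $\theta$, (T1) gives a
presilting map $f\colon P_1\to P_0$ with $[P_0]-[P_1]=\sum_jc_j[A_\F\varepsilon_j]$.
Since $\OO$ is complete, projective $A_\F$-modules lift uniquely to $A$. So this
equality lifts, and so does $f$. By Nakayama's lemma, \eqref{eq:presilting} is
surjective over $\OO$, and hence over $\LL$. This contradicts (T2) for $A_\LL$.
\end{proof}

Let $\hat q,\hat Q_1,\hat Q_2\in\OO$ be any lifts of $q,q^{a_1},q^{a_2}$, and let
$\HH_\OO$ and $\HH_\LL$ be the Hecke algebras with these parameters. The idempotents
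$e(\bi)$ lift to the commutative subalgebra of $\HH_\OO$ generated by $L_1,\dots,L_n$.
We keep the notation $e(\bi)$ for the lifts, so residues are always taken modulo the
original $e$. The lift $e(\bi)$ collects all the eigenvalues that reduce to
$(q^{i_1},\dots,q^{i_n})$. Hence \eqref{eq:char} and \eqref{eq:product} hold for the
Specht modules of $\HH_\LL$. Call $\theta$ \emph{admissible} if
\[
\theta(M)=\sum_\bi c_\bi\dim e(\bi)M\qquad\text{for some }c_\bi\in\Q.
\]
Say that a simple $\HH_\LL$-module \emph{lies over} $B$ if it is a composition factor of
some $S^\la$ with $\la\in B$.

\begin{prop}\label{prop:criterion}
The block $B$ is Schurian-infinite if, for some lift of the parameters and some
admissible $\theta$, the graph $\Gamma(\HH_\LL)$ contains one of the following, with
all vertices lying over $B$.
\begin{itemize}
\item[(i)] A $4$-cycle on which the values of $\theta$ are alternately positive and
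negative, with sum $0$.
\item[(ii)] A vertex where $\theta=-2$, with four neighbours where $\theta=1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\varepsilon\in\HH_\OO$ be the sum of those $e(\bi)$ whose residues add up to
$\beta$. It lifts the block idempotent of $B$, so it is central by Nakayama's lemma. Put
$A=\varepsilon\HH_\OO$. Then $A_\F=B$, and the given simple modules are
$A_\LL$-modules.

Orient the given edges from positive to negative vertices. The resulting quiver has
no path of length $2$, so its path algebra is a quotient of the basic algebra of
$A_\LL$. In case (i), put $\LL$ at each vertex and the scalars $1,1,1,c$ on the arrows,
where $c\in\LL^\times$. A proper subrepresentation is either supported on the sinks
or omits just one source, so this representation is $\theta$-stable. In case (ii), take
four distinct lines in $\LL^2$. This is $\theta$-stable, since a subrepresentation
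with dimension $1$ at the centre contains at most one of the lines. Varying $c$ or the
cross-ratio gives infinitely many isomorphism classes, and Lemma~\ref{lem:deform}
applies.
\end{proof}

Let $\zeta\in\OO$ be the primitive $e$th root of unity lifting $q$. Let $z=1+p$ if $p>0$,
and $z=1+t$ if $p=0$, so that $z$ is a lift of $1$ of infinite order.

\section{Blocks that are Schurian-infinite}\label{sec:SI}

Throughout this section $3\le e<\infty$. We keep the notation $C,h,Z,I,n_\pm$ attached
to $B$ in Section~\ref{sec:hecke}.

\subsection{Blocks whose core block has defect at least $2$}\label{sec:core}

In this subsection we specialise the Fock space at $v=1$. For $x\ne y$, let $E_{yx}$ be
the sum over $k=1,2$ of the operators that replace $x$ by $y$ in $X_k$. Such an operator
is zero if the replacement is impossible, and otherwise carries the sign $(-1)^l$,
where $l$ counts the elements of $X_k$ strictly between $x$ and $y$. This is the usual
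action of matrix units on semi-infinite wedges. Put
$\hat E_{yx}=\sum_{m\in\Z}E_{y+me,x+me}$. For $x\not\equiv y\pmod e$ these are the real
root vectors of $\widehat{\mathfrak{sl}}_e$ \cite[Lecture~9]{KR}. They therefore preserve
the $\Q$-span $U$ of the vectors $f_{i_n}\cdots f_{i_1}\varnothing$.

Let $b=\max I$, and obtain $I'$ from $I$ by replacing $b$ with $b+he$. Every
bipartition in $\mathcal W(Z,I')$ lies in $B$.

\begin{lem}\label{lem:pairs}
Let $w\in\mathcal W(Z,I')$ be a word in which every $-$ is paired. Then $\sum_Pw^P$ is
the projection of an element of $U$ onto the span of $\mathcal W(Z,I')$.
\end{lem}

\begin{proof}
First regard $w$ as a word on $I$, with pairs $x_j<y_j$ for $1\le j\le n_-$. The
bipartition
\[
\kappa=\bigl(Z\cup\{x_1,\dots,x_{n_-}\},\ Z\cup(I\setminus\{y_1,\dots,y_{n_-}\})\bigr)
\]
has defect $0$, by Proposition~\ref{prop:fayers} applied to the flush set
$Z\cup\{x_1,\dots,x_{n_-}\}$. It is alone in its block, so $\kappa\in U$.

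Apply all the $\hat E_{y_jx_j}$ to $\kappa$. Only the terms with $m=0$ contribute,
because $x_j+me$ is vacant for $m>0$ and $y_j+me$ is occupied for $m<0$. The $j$th
operator thus writes $-+$ or $+-$ at $x_j,y_j$. The elements of $I$ between $x_j$ and
$y_j$ are paired among themselves, and at every stage each pair contributes exactly
one element to each $X_k$. So all terms have the same sign, and $\sum_Pw^P$, read on
$I$, lies in $U$.

This proves the lemma if $h=0$. If $h>0$, apply in addition
\[
[\hat E_{b+he,b+1},\hat E_{b+1,b}]=\hat E_{b+he,b}-\hat E_{b+1+he,b+1}.
\]
Comparing the multisets $X_1+X_2$, we see that only the term $E_{b+he,b}$ leads into
$\mathcal W(Z,I')$. It sends each word on $I$ to the same word on $I'$. Its sign does
not depend on the word, because $b=\max I$.
\end{proof}

\begin{thm}\label{thm:core}
If $\df(C)\ge3$, or if $\df(C)=2$ and $s\ne0$, then $B$ is Schurian-infinite.
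\end{thm}

\begin{proof}
Take $\hat q=z\zeta$ and $\hat Q_k=\hat q^{a_k}$. Then $\HH_\LL$ has infinite quantum
characteristic, and $\mathcal W(Z,I')$ gives one of its blocks. By \eqref{eq:np} we have
$n_-\ge2$ and $n_+\ge3$. So every $-$ is paired in each of the four words
\[
(-)^{n_--2}\;\xi\;\eta\;(+)^{n_+-2},\qquad \xi,\eta\in\{-+,\ +-\}.
\]
Consecutive letters $-+$ always form a pair. By Theorem~\ref{thm:LM} and
Lemma~\ref{lem:edge}(ii), the four words give a $4$-cycle in $\Gamma(\HH_\LL)$.

Let $w$ be one of them, and write the element of $U$ from Lemma~\ref{lem:pairs} as
$\sum_\bi c_\bi f_{i_n}\cdots f_{i_1}\varnothing$. Taking the coefficient of
$\la\in\mathcal W(Z,I')$ gives
\[
[S^\la:D^w]=\sum_\bi c_\bi\dim e(\bi)S^\la.
\]
So on this block of $\HH_\LL$ the multiplicity of $D^w$ agrees with an admissible form.
The alternating sum of these four forms satisfies
Proposition~\ref{prop:criterion}(i).
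\end{proof}

\subsection{Blocks with $\df(B)-\df(C)\ge4$}

\begin{thm}\label{thm:hooks}
If $h\ge2$, then $B$ is Schurian-infinite.
\end{thm}

\begin{proof}
Take $\hat q=\zeta$, $\hat Q_1=\zeta^{a_1}$ and $\hat Q_2=z\zeta^{a_2}$. As
$\hat Q_2/\hat Q_1$ is not a power of $\zeta$, the algebra $\HH_\LL$ is Morita equivalent
to $\bigoplus_m\HH_\zeta(\mathfrak S_m)\otimes\HH_\zeta(\mathfrak S_{n-m})$, with $S^\la$
corresponding to $S^{\la^{(1)}}\otimes S^{\la^{(2)}}$ \cite{DJ,DM}. Since Specht modules
span the Grothendieck groups, \eqref{eq:product} gives
$\chi(D\otimes D')=\chi(D)\chi(D')$ for simple modules $D,D'$.

Consider the type $A$ block with core $Z\cup I_-$ and weight $1$, and the one with core
$Z\cup I_+$ and weight $h-1$. A type $A$ block of positive weight has at least
$e-1\ge2$ simple modules, all self-dual (see \cite{Mat}). Its Gabriel quiver is
connected and symmetric, so its graph $\Gamma$ has an edge. Choose an edge $D_1,D_2$
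in the first block and an edge $D_1',D_2'$ in the second. The four modules
$D_{jk}=D_j\otimes D'_k$ lie over $B$ and form a $4$-cycle
$D_{11},D_{12},D_{22},D_{21}$.

Let $\tau_{jk}$ be the leading monomial of $\chi(D_{jk})$. By Lemma~\ref{lem:lead}, we can
number the modules so that
\[
\tau_{11}>\tau_{12}>\tau_{22}\qquad\text{and}\qquad\tau_{11}>\tau_{21}>\tau_{22}.
\]
Let $\ell_{jk}(M)$ be the coefficient of $\tau_{jk}$ in $\chi(M)$. This admissible form is
non-negative on modules and positive on $D_{jk}$. It vanishes on modules with a
smaller leading monomial. For $x,y\in\Q$, put
\[
\theta=x\ell_{11}-y(\ell_{12}+\ell_{21})+\ell_{22}.
\]
Then $\theta(D_{22})$ is positive and independent of $x$ and $y$, while $\theta(D_{12})$
and $\theta(D_{21})$ are independent of $x$. Choose $y$ so large that the last two are
less than $-\theta(D_{22})$. Then choose $x$ so that the four values have sum $0$. This
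forces $\theta(D_{11})>0$, and Proposition~\ref{prop:criterion}(i) applies.
\end{proof}

\subsection{Non-core blocks of defect $2$ when $s\ne0$}\label{sec:two}

Now let $n_-=0$, $h=1$ and $s\ne0$. The bipartition in $C$ is $(Z,Z\cup I)$. Put
$K=(Z+e)\setminus(Z\cup I)$. Then $I\sqcup K$ is a complete set of residues modulo $e$,
and $I$ and $K$ are non-empty by \eqref{eq:np}. Conversely, any such pair $(I,K)$
determines $Z=\{x-me\mid x\in I\cup K,\ m\ge1\}$, and hence a block of this kind.

Let $\mathcal A(I,K)$ be the arrangement in $\R^2$ of the lines
\[
x=i\quad(i\in I),\qquad y=k\quad(k\in K),\qquad y=x,\qquad y=x+e.
\]
No three are concurrent, because $i\not\equiv k\pmod e$. The vertices are the points
$(i,k)$, $(i,i)$, $(i,i+e)$, $(k,k)$ and $(k-e,k)$. We identify the vertex $(x,y)$ with the
bipartition
\[
\bigl(Z+[x]-[y-e],\ \ (Z\cup I)+[y]-[x]\bigr),
\]
where $+[x]$ inserts $x$ and $-[x]$ deletes it, and equal terms cancel. Its multiset
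$X_1+X_2$ is that of the core with $y-e$ replaced by $y$, so it lies in $B$. Distinct
vertices give distinct bipartitions.

Order the points of the plane lexicographically by $(x-y,x)$. For a bounded region
$R$, define
\[
G_R=\sum_{\la\text{ a vertex of }R}v^{\operatorname{ind}(R,\la)}\la,
\]
where $\operatorname{ind}(R,\la)$ is the number of sides of $R$ that descend from $\la$.
This index is $0$ at the least vertex of $R$, is $2$ at the greatest, and is $1$ at the
others. The four regions around a vertex have indices $0,1,2,1$ there, in cyclic order.

\begin{prop}\label{prop:regions}
For every bounded region $R$, the vector $G_R$ is invariant.
\end{prop}

\begin{proof}
We move the lines by simple reflections. We show that this preserves the invariance
of $G_R$ in both directions, and that $G_R$ is invariant if $R$ is about to disappear.
We then make $R$ disappear.

\smallskip\noindent\emph{Reflections.}
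Fix a residue $r$, and let $\sigma$ be the permutation of $\Z$ exchanging $x-1$ and $x$
for all $x\equiv r$. It acts on bipartitions by adding all addable $r$-nodes and
removing all removable ones. Let $u,w\in I\cup K$ be the elements with $u\equiv r-1$
and $w\equiv r$, and write $u+1=w+de$. The number of addable $r$-nodes minus the
number of removable ones is $m=(\La-\beta|\alpha_r)$, both for bipartitions in $B$ and
for the core. Counting on the core gives
\[
m=2d+\mathbf 1_I(u)-\mathbf 1_I(w),
\]
where $\mathbf 1_I$ is the indicator function. If $m=0$, then $\sigma$ fixes $I$ and $K$,
and we leave the lines alone. Since $\sigma$ reverses the sign of $m$, it remains to
compare $(I,K)$ with $(\sigma I,\sigma K)$ when $m>0$.

By $\mathfrak{sl}_2$-theory, the divided power $f_r^{(m)}$ is a bijection between the two
weight spaces concerned, both in the Fock space and in $V$. It commutes with the bar
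involution. So $G_R$ is invariant if and only if $f_r^{(m)}G_R$ is. Note also that
removing an $r$-node from a bipartition in $B$ gives one of defect $1-m$.

Slide the lines labelled $u$ and $w$ at constant speed to $u+1$ and $w-1$. This turns
$\mathcal A(I,K)$ into $\mathcal A(\sigma I,\sigma K)$ and carries each vertex $\la$ to
$\sigma\la$. Parallel lines never meet, since $m\ne0$. Three lines meet only when some
difference $k-i$ passes through $0$ or $e$. This happens exactly when $m=1$, that is,
in the two cases
\[
\text{(A)}\quad(u,w)=(i,k),\ \ k=i+1;\qquad\qquad
\text{(B)}\quad(u,w)=(k,i),\ \ k=i+e-1,
\]
with $i\in I$ and $k\in K$. Write $R'$ for the region of the new arrangement lying on
the same side of each line as $R$, if there is one. It is again bounded.

\smallskip\noindent\emph{The case $m\ge2$.}
No vertex $\la$ has a removable $r$-node, as $1-m<0$. So $f_r^{(m)}\la=\sigma\la$. All
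regions and indices persist, and $f_r^{(m)}G_R=G_{R'}$.

\smallskip\noindent\emph{The case $m=1$.}
The three lines that meet bound half of a unit square. This triangle $T$ is a region,
since all our lines have integer constant terms. Its vertices $\la_0<\la_1<\la_2$ are
listed below, together with a bipartition $\kappa$.
\[
\begin{array}{c|ccc|c}
&\la_0&\la_1&\la_2&\kappa\\\hline
\text{(A)}&(i,k)&(i,i)&(k,k)&(Z+[i]-[k-e],\ Z\cup I)\\
\text{(B)}&(k-e,k)&(i,i+e)&(i,k)&(Z,\ (Z\cup I)+[k]-[i])
\end{array}
\]
In each case $\kappa$ has no removable $r$-node and three addable ones. Adding the
bottom, middle or top one gives $\la_0$, $\la_1$ or $\la_2$ respectively. As $\kappa$ has
defect $0$, it is alone in its block. Hence $\kappa=G(\kappa)$ is invariant. Moreover,
no vertex $\la$ other than the $\la_j$ has a removable $r$-node, so $f_r\la=\sigma\la$ for
all other vertices.

During the motion, $T$ shrinks to a point and is replaced by its half-turn $T'$. The
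vertices of $T'$ are $\la'_0<\la'_1<\la'_2$, where $\la'_j=\sigma\la_{2-j}$. The
definition of $f_r$ gives
\begin{equation}\label{eq:f}
f_r\la_0=v^{-1}\la'_0+\la'_1,\qquad f_r\la_1=\la'_0+\la'_2,\qquad
f_r\la_2=\la'_1+v\la'_2,
\end{equation}
and
\[
f_r\kappa=\la_0+v\la_1+v^2\la_2=G_T,\qquad
f_r^{(2)}\kappa=\la'_0+v\la'_1+v^2\la'_2=G_{T'}.
\]
So $G_T$ and $G_{T'}$ are invariant.

Every bounded region $R\ne T$ persists, and keeps its vertices outside $T$ with their
indices. If $R$ does not touch $T$, then $f_rG_R=G_{R'}$. If $R$ touches $T$ only at
$\la_j$, then $R'$ touches $T'$ along the side opposite $\sigma\la_j$. If $R$ touches $T$
along the side opposite $\la_j$, then $R'$ touches $T'$ only at $\sigma\la_j$. The terms
involved are as follows.
\[
\begin{array}{l|l|l}
R\text{ touches }T\text{ in}&\text{terms of }G_R\text{ on }T&
\text{terms of }G_{R'}\text{ on }T'\\\hline
\text{the vertex }\la_0&v^2\la_0&v\la'_0+v^2\la'_1\\
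\text{the vertex }\la_1&v\la_1&v\la'_0+v\la'_2\\
\text{the vertex }\la_2&\la_2&\la'_1+v\la'_2\\
\text{the side }\la_1\la_2&\la_1+v\la_2&\la'_2\\
\text{the side }\la_0\la_2&v\la_0+v\la_2&v\la'_1\\
\text{the side }\la_0\la_1&v\la_0+v^2\la_1&v^2\la'_0
\end{array}
\]
By \eqref{eq:f}, $f_rG_R$ equals $G_{R'}$ in the first three rows and $G_{R'}+G_{T'}$ in
the last three. In every case, then, $G_R$ is invariant if and only if $G_{R'}$ is.

\smallskip\noindent\emph{Making $R$ disappear.}
The only regions that disappear under a reflection, applied in either direction, are
the triangles $T$ and $T'$. It is therefore enough to find a sequence of reflections
that $R$ does not survive.

The region $R$ is defined by conditions $-x\in J_1$, $y\in J_2$ and $x-y\in J_3$, for open
intervals $J_1,J_2,J_3\ne\R$. Conditions of this form have a solution exactly when
$0\in J_1+J_2+J_3$. Since $R$ is bounded, we cannot have one interval unbounded above
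and another unbounded below. So $J_1+J_2+J_3\ne\R$.

For $c\in\Z$, translate the residue classes of $I$ by $ce|K|$ and those of $K$ by
$-ce|I|$. The total displacement over one period is $0$, so this permutation lies in
the affine symmetric group and is a product of reflections $\sigma$. Parallel lines keep
their order throughout. If $R$ survived, the sum of its intervals would thus be
translated by $-ce^2$. For suitable $c$, the translated sum does not contain $0$.
\end{proof}

Call two regions \emph{adjacent} if they share a side.

\begin{lem}\label{lem:plane}
If $e\ge4$, then either some vertex of $\mathcal A(I,K)$ is surrounded by four bounded
regions, or some bounded region is adjacent to six bounded regions.
\end{lem}

\begin{proof}
Suppose that $|I|\ge3$ or $|K|\ge3$. Then some line $\ell$ lies between two lines
parallel to it. At least three lines cross $\ell$, so there is a vertex $P$ on $\ell$ with
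a crossing line on each side of it. These two lines and the two parallels enclose $P$
in a bounded polygon. Hence the four regions around $P$ are bounded.

Otherwise $|I|=|K|=2$, and we have three pairs of parallel lines. For each line $\ell$,
let $\Pi_\ell$ be the parallelogram bounded by the other two pairs. Suppose that some
$\ell$ misses $\Pi_\ell$, and let $P$ be the corner of $\Pi_\ell$ nearest to $\ell$. Then
$P$ is inside the triangle bounded by $\ell$ and the two side lines of $\Pi_\ell$ not
through $P$. Again the four regions around $P$ are bounded.

Finally, suppose that every $\ell$ crosses $\Pi_\ell$. Then the three strips intersect in
a region with a side on each of the six lines. The region across the side on $\ell$ lies
in $\Pi_\ell$, so it is bounded.
\end{proof}

\begin{thm}\label{thm:two}
If $e\ge4$, $s\ne0$, $\df(B)=2$ and $\df(C)=0$, then $B$ is Schurian-infinite.
\end{thm}

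\begin{proof}
Take $\hat q=\zeta$ and $\hat Q_k=\zeta^{a_k}$. By Proposition~\ref{prop:regions} and
Lemma~\ref{lem:edge}(i), the least vertex $\mu_R$ of a bounded region $R$ is Kleshchev,
and $G(\mu_R)=G_R$. So distinct bounded regions give distinct simple
$\HH_\LL$-modules lying over $B$.

Let $R_1,R_2$ be adjacent bounded regions. At the lesser end of their common side,
one of them, say $R_1$, has index $0$ and the other has index $1$. Thus
$d_{\mu_{R_1}\mu_{R_2}}(v)=v$, and the two simple modules are joined by
Lemma~\ref{lem:edge}(ii). Lemma~\ref{lem:plane} now gives a $4$-cycle or a vertex with
four neighbours in $\Gamma(\HH_\LL)$. By Lemma~\ref{lem:lead}, an admissible form can take
any prescribed rational values on the simple $\HH_\LL$-modules. So
Proposition~\ref{prop:criterion} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:cases}, and with it that of
Theorem~\ref{thm:main}.

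\section{Blocks of defect $2$ when $s=0$}\label{sec:s0}

The following result is in \cite[\S6.3]{ALSW}. We include a direct proof, to confirm
that exception (c) cannot be dropped from Theorem~\ref{thm:main}.

\begin{prop}
For $4\le e<\infty$, the defect $2$ block $R^{2\La_0}(\delta)$ is Schurian-finite.
\end{prop}

\begin{proof}
We use the quiver Hecke generators $e(\bi),x_r,\psi_r$. Each residue $j$ occurs once in
each $\bi$. So the sum of the $x_re(\bi)$ with $i_r=j$ is central and nilpotent, and it kills
every Schurian module. We may therefore pass to the quotient $A$ by all the $x_r$.
This is spanned by the elements $\psi_we(\bi)$, so $\dim e(\bi')Ae(\bi)\le1$ for all
$\bi,\bi'$.

Each bipartition in the block consists of a hook and an empty partition. Exchanging
consecutive entries of $\bi$ that do not differ by $\pm1$ does not change $Ae(\bi)$ up to
isomorphism. Such exchanges bring the residue sequence of any hook tableau to one of
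\[
\bi^j=(0,1,\dots,j-1,e-1,e-2,\dots,j),\qquad1\le j<e.
\]
The sequence $\bi^j$ occurs only for hooks with first row of length $j$ or $j+1$. So
$e(\bi^j)Ae(\bi^l)=0$ for $|j-l|>1$. The basic algebra of $A$ thus has radical square
zero, and its quiver is contained in a doubled line. Its separated quiver is a union
of Dynkin quivers of type $A$, so it has finite representation type.
\end{proof}

\begin{rem}
In fact every block in (c) is Schurian-finite. Let $\La=2\La_0$ and $\df(B)=2$, and
suppose that $m=(\La-\beta|\alpha_r)>0$. Removing an $r$-node from a bipartition in $B$
would force $m=1$, and would give a weight of defect $0$ whose pairing with $\alpha_r$
is $3$. This is impossible, since such weights are Weyl group conjugates of $2\La_0$.
So every simple reflection is a Scopes equivalence, and hence a Morita equivalence
\cite{Jos}. This reduces us to the dominant weights, for which $\beta=\delta$ or
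$\beta=\alpha_{-1}+2\alpha_0+\alpha_1$. The second of these blocks is shown to be
Schurian-finite in \cite[\S6.2]{ALSW}.
\end{rem}

\end{document}
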